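\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lmult}{L^{\mathrm{mult}}}
\newcommand{\Lpol}{L^{\mathrm{pol}}}

\begin{document}
\begin{center}
{\LARGE\bfseries An $m^{1+o(1)}$ Law for Bohnenblust--Hille Constants\\[4pt]
in the Optimal Lorentz Space\par}
\vspace{8pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The smallest symmetric sequence space in which the degree-$m$
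Bohnenblust--Hille inequality holds is the Lorentz space $\ell_{2m/(m+1),1}$.
We determine the growth exponent of the best constant $\Lmult_m$ for real
$m$-linear forms in this space:
\[
 \frac{c\,m}{\sqrt{\log m}}\le \Lmult_m\le C\,m\sqrt{\log m}.
\]
For complex $m$-homogeneous polynomials we prove
\[
 m\,\ee^{-C\sqrt{\log m}}\le \Lpol_m\le C\,m\sqrt{\log m}\;D_m,
\]
where $D_m$ is the classical constant. Thus $\Lpol_m$ is unbounded and has
polynomial growth. The multilinear upper bound rests on a decomposition of the
coefficients. One part satisfies the mixed Littlewood inequalities with constant
$6$, and the other is as summable as the coefficients of a form of degree
$m-1/5$. A degree reduction that follows the size of the coefficients then gives
the exponent $1$.
\end{abstract}
{\small\tableofcontents}

\section*{Notation guide}
\addcontentsline{toc}{section}{Notation guide}
We write $\norm\cdot_p$ for the $\ell_p$ norm of a finite array, and
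$\norm\cdot_{L^p}$ for the norm of a function of uniform random signs. In
Section~\ref{sec:pol}, uniform points of the torus replace the signs. Unless a base
is shown, logarithms are natural. The letters $c,C$ stand for positive absolute
constants whose values may vary.

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Symbol & Meaning & Location\\
\midrule
$q_s$ & $2s/(s+1)$, for real $s\ge1$ & \S\ref{sec:statement}\\
$b^*_k$, $\norm b_{q,1}$ & Decreasing rearrangement of $|b|$; Lorentz norm & \eqref{eq:lorentz}\\
$\Lmult_m$, $\Lpol_m$, $D_m$ & The two Lorentz constants; the classical polynomial constant & \S\ref{sec:statement}\\
$b^S$ & $\ell_2$ marginal of $b$ on the blocks in $S$ & \eqref{eq:marginal-def}\\
$\partial_vT$ & Coefficient of the variable $v$ in the form $T$ & \S\ref{sec:mixed}\\
$a'$, $a''$ & Regular and irregular coefficients & Prop.~\ref{prop:decomp}\\
$\Phi_m(\Lambda)$ & Best $\ell_{q_m}$ bound for coefficients capped at $\ee^{-\Lambda m}$ & \eqref{eq:Phi}\\
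\bottomrule
\end{tabular}
\end{center}

\section{Introduction}

In their solution of Bohr's problem on Dirichlet series, Bohnenblust and Hille
\cite{BH} bounded the $\ell_{2m/(m+1)}$ norm of the coefficients of an $m$-linear
form, or of an $m$-homogeneous polynomial, by its supremum norm times a constant
depending only on $m$.

For complex polynomials this constant was shown to be at most exponential in
\cite{DFOOS}, subexponential in \cite{BPS}, and polynomial by Pellegrino and
Teixeira \cite{PT}. Polynomial bounds on the Boolean cube are in \cite{I,STV}. For
real multilinear forms the bound $Cm^{0.365}$ is proved in \cite{BPS}, and the
constants are conjectured to be bounded \cite{PT18}.

The exponent $2m/(m+1)$ cannot be lowered, but the space can be made smaller. The
mixed-norm inequalities of Fournier \cite{F} and Blei--Fournier \cite{BF} place
the coefficients in the Lorentz space $\ell_{2m/(m+1),1}$. Defant and Masty\l o
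\cite{DM} proved that this space is optimal among symmetric Banach sequence
spaces. They also began the study of the corresponding constants and obtained
upper bounds by interpolation.

To our knowledge, the order of these constants has remained open. We know of no
earlier proof that they are unbounded, and of no earlier bound by a power of $m$
in the case of polynomials.

We settle the question of the exponent for real multilinear forms: it equals $1$.
For complex polynomials we prove polynomial growth and a lower bound
$m^{1-o(1)}$. There our two bounds differ by a factor $m^{o(1)}D_m$, so the exact
exponent for polynomials is not determined here.

The degree reduction below refines that of \cite{BPS}, and it uses Blei's
two-block inequality with row and column estimates as in \cite{PT,STV}. The
expansion of a fourth moment into contractions is familiar from
\cite{dJ,NP}, and the tensor norms used to control it are those of Lata\l a
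\cite{L}. The examples combine the matrix chains of \cite{BH} with address
functions \cite{NS}, whose multilinear version underlies the lower bounds of
\cite{DMPS}.

\section{Statement and proof design}\label{sec:statement}

For real $s\ge1$ put $q_s=2s/(s+1)$, so that $1/q_s=1/2+1/(2s)$. If
$b^*_1\ge b^*_2\ge\cdots$ are the moduli of the entries of a finite array $b$, set
\begin{equation}\label{eq:lorentz}
 \norm b_{q,1}=\sum_{k\ge1}b^*_k\,k^{1/q-1}.
\end{equation}
For $q\ge1$ this is a norm, and it is monotone in $|b|$.

A real $m$-linear form is a function
\[
 T(x^1,\dots,x^m)=\sum a_{i_1\dots i_m}\,x^1_{i_1}\cdots x^m_{i_m}
\]
of $m$ blocks of variables, and $\norm T_\infty$ is the maximum of $|T|$ when all
variables lie in $[-1,1]$. For a complex polynomial
$P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha$, the norm $\norm P_\infty$ is taken over
the unit polydisc. Let $\Lmult_m$, $\Lpol_m$ and $D_m$ be the least constants such
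that, in every dimension,
\[
 \norm a_{q_m,1}\le\Lmult_m\norm T_\infty,\qquad
 \norm a_{q_m,1}\le\Lpol_m\norm P_\infty,\qquad
 \norm a_{q_m}\le D_m\norm P_\infty .
\]

\begin{theorem}[Real multilinear forms]\label{thm:mult}
For every $m\ge2$,
\[
 \frac{c\,m}{\sqrt{\log m}}\le\Lmult_m\le C\,m\sqrt{\log m}.
\]
\end{theorem}

\begin{theorem}[Complex polynomials]\label{thm:pol}
For every $m\ge2$,
\[
 m\,\ee^{-C\sqrt{\log m}}\le\Lpol_m\le C\,m\sqrt{\log m}\;D_m .
\]
In particular, $\Lpol_m\le Cm^6\sqrt{\log m}$.
\end{theorem}

The argument is organized as follows.
\begin{enumerate}
\item If all influences of a form are very small, in a sense that involves its
supremum norm, then its $L^1$ and $L^2$ norms differ by a factor of at most $5$.
\item We apply this to each $\partial_vT$ after deleting the variables that are
influential for it. This gives the decomposition $a=a'+a''$.
\item Coefficients smaller than $\ee^{-\Lambda m}$ then obey the classical
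inequality with an absolute constant once $\Lambda\ge Cm\log m$. For smaller
$\Lambda$ we lower the degree until this applies, at a cost
$(m\log m/\Lambda)^{2/5}$.
\item Passing from $\ell_{q_m}$ to $\ell_{q_m,1}$ at scale $\Lambda$ costs
$(m\Lambda)^{1/2}$. Since $2/5<1/2$, the scale $\Lambda\asymp m\log m$ dominates.
\item For polynomials we sort the variables by influence and use the additivity
of the supremum norm over disjoint groups of variables.
\item For the lower bounds, an address of small degree selects one of
$m^{2-o(1)}$ forms whose coefficients have different sizes.
\end{enumerate}

\section{Moments, mixed norms and Lorentz sums}\label{sec:mixed}

We identify a real $d$-linear form $g$ with its coefficient array, so that
$\norm g_2=\norm g_{L^2}$. Khinchin's inequality in each block, together with
Minkowski's inequality, gives the first estimate below. The second follows from it
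by H\"older's inequality:
\begin{equation}\label{eq:khinchin}
 \norm g_{L^4}^4\le3^d\norm g_2^4,\qquad
 \norm g_2\le2^{d/s}\norm g_{L^{q_s}}\quad(s\ge1).
\end{equation}
By Haagerup's theorem \cite{H}, for $1.85\le p\le2$ the best lower Khinchin
constant is $A_p=\sqrt2\,(\Gamma(\frac{p+1}2)/\sqrt\pi)^{1/p}$. Hence
$\norm g_2\le A_p^{-d}\norm g_{L^p}$. As $s\to\infty$, the quantity
$-s\log A_{q_s}$ tends to $(2-\gamma-\log2)/2=0.3648\ldots$, where $\gamma$ is
Euler's constant. So for all $s$ above an absolute constant,
\begin{equation}\label{eq:haagerup}
 \norm g_2\le\ee^{0.37d/s}\norm g_{L^{q_s}}.
\end{equation}
We also use the following bounds, from \cite[Section 3]{BPS} for real $m$-linear
forms and from \cite{PT} for complex polynomials:
\begin{equation}\label{eq:known}
 \norm a_{q_m}\le Cm^{0.365}\norm T_\infty,\qquad D_m\le Cm^5 .
\end{equation}

For an array $b=(b_{i_1\dots i_m})$ and $S\subseteq[m]$, define the marginal
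\begin{equation}\label{eq:marginal-def}
 b^S(i_S)=\Bigl(\sum_{i_{S^c}}|b_{i_1\dots i_m}|^2\Bigr)^{1/2}.
\end{equation}

\begin{lemma}[Marginals of a bounded form]\label{lem:marginal}
Let $T$ be a real $m$-linear form with coefficients $a$. If $v$ runs over the
variables of one block, then
\begin{equation}\label{eq:littlewood}
 \sum_v\norm{\partial_vT}_{L^1}\le\norm T_\infty,\qquad
 \sum_v\norm{\partial_vT}_2\le2^m\norm T_\infty .
\end{equation}
If $|S|=s\ge1$, then
\begin{equation}\label{eq:marginal}
 \norm{a^S}_{q_s}\le C\sqrt s\;2^{(m-s)/s}\norm T_\infty .
\end{equation}
\end{lemma}
\begin{proof}
Choosing the signs in the given block shows that
$\sum_v|\partial_vT|\le\norm T_\infty$ pointwise. With \eqref{eq:khinchin} this
proves \eqref{eq:littlewood}. Next, $a^S(i_S)$ is the $L^2$ norm of the form
$g_{i_S}$, in the blocks outside $S$, that multiplies the monomial indexed by $i_S$.
At each point the values of the $g_{i_S}$ are the coefficients of an $s$-linear form
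of norm at most $\norm T_\infty$. Apply \eqref{eq:khinchin} to each $g_{i_S}$, sum
the $q_s$th powers, and use \eqref{eq:known} under the expectation.
\end{proof}

\begin{lemma}[Blei's inequalities]\label{lem:blei}
For $S\subseteq[m]$ and real $s,t\ge1$,
\begin{equation}\label{eq:two-block}
 \norm b_{q_{s+t}}\le\norm{b^S}_{q_s}^{s/(s+t)}\norm{b^{S^c}}_{q_t}^{t/(s+t)}.
\end{equation}
If $S_1,\dots,S_m$ are the cyclic intervals of length $d$ in $[m]$, then
\begin{equation}\label{eq:cover}
 \norm b_{q_m}\le\prod_{j=1}^m\norm{b^{S_j}}_{q_d}^{1/m}.
\end{equation}
\end{lemma}
\begin{proof}
Fix an order of summation of the indices. By Minkowski's inequality, the iterated
norm with exponent $q\le2$ on $S$ and exponent $2$ elsewhere is at most
$\norm{b^S}_q$. Now use H\"older's inequality for iterated norms with the
displayed weights. At every index the weighted mean of the reciprocal exponents is
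$\frac12+\frac1{2(s+t)}$ in the first case and $\frac12+\frac1{2m}$ in the second.
\end{proof}

We shall use two elementary estimates for arbitrary numbers $b_k\ge0$ and
$1\le N_1\le N$:
\begin{align}
 \sum_{k\le N}b_k\,k^{1/q_m-1}&\le\sqrt m\,N^{1/(2m)}\norm b_2,\label{eq:cs}\\
 \sum_{N_1\le k\le N}b_k\,k^{1/q_m-1}
 &\le\bigl(1+\log(N/N_1)\bigr)^{1/2}\norm b_{q_m}.\label{eq:holder}
\end{align}
The first is Cauchy--Schwarz with $\sum_{k\le N}k^{1/m-1}\le mN^{1/m}$. The second
is H\"older's inequality with $1-1/q_m\le1/2$.

The next lemma is the Blei--Fournier embedding \cite{BF}. We include a proof
because its dependence on $m$ matters.

\begin{lemma}[From mixed norms to the Lorentz norm]\label{lem:BF}
If $\norm{b^{\{j\}}}_1\le M$ for every $j\in[m]$, then $\norm b_{q_m,1}\le CmM$.
\end{lemma}
\begin{proof}
Order each block so that $r_{j,i}=b^{\{j\}}(i)$ decreases in $i$. For $\nu\ge0$ let
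$E_\nu$ be the set of indices with $\sum_j\log_+(i_j/2^\nu)\le m$. These sets
increase, and
\[
 |E_\nu|\le\ee^{2m}\Bigl(\sum_{i\ge1}\min\{1,4^\nu/i^2\}\Bigr)^m\le(16\cdot2^\nu)^m.
\]
Moreover,
\[
 \norm{b1_{E_\nu^c}}_2
 \le\Bigl(\frac1m\sum_{j,i}r_{j,i}^2\log_+\frac i{2^\nu}\Bigr)^{1/2}
 \le\frac1{\sqrt m}\sum_j\sum_{\mu\ge\nu}2^{\mu/2}\sqrt{\mu-\nu+1}\;r_{j,2^\mu}.
\]
Apply \eqref{eq:cs} to the parts of $b$ on $E_0$ and on each
$E_{\nu+1}\setminus E_\nu$. Since $\norm b_2\le M$, this gives
\[
 \norm b_{q_m,1}\le4\sqrt m\,M
 +C\sum_j\sum_\mu2^\mu r_{j,2^\mu}\sum_{\nu\le\mu}2^{(\nu-\mu)/2}\sqrt{\mu-\nu+1}.
\]
The last sum is bounded, and $\sum_\mu2^\mu r_{j,2^\mu}\le2M$ for each $j$.
\end{proof}

Together with \eqref{eq:littlewood}, this shows that $\Lmult_m$ is finite. Also
$\Lmult_m\ge1$. It therefore suffices to prove Theorem~\ref{thm:mult} for large $m$.

\section{A degree-free moment comparison}\label{sec:moment}

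\begin{lemma}[Small influences]\label{lem:moment}
Let $g$ be a real $d$-linear form, $d\ge1$, with $\norm{\partial_vg}_2\le\eta$ for
every variable $v$. Then
\[
 \norm g_2\le5\norm g_{L^1}+2^{11d}\eta^{3/4}\norm g_\infty^{1/4}.
\]
\end{lemma}
\begin{proof}
We may assume that $\norm g_2=1$ and $\eta^3\norm g_\infty\le2^{-44d}$. H\"older's
inequality gives $1\le\norm g_{L^1}\norm g_{L^4}^2$, so it is enough to prove
$\E g^4\le25$. Put $\delta=4^{-d}$.

\smallskip
\emph{Step 1: products of three factors.} Partition the blocks into three nonempty
sets, and let $u_1,u_2,u_3$ be arrays of $\ell_2$ norm one on these sets. We claim
that
\begin{equation}\label{eq:three}
 |\ip g{u_1\otimes u_2\otimes u_3}|\le\delta^4 .
\end{equation}
Let $\rho=(\eta/\norm g_\infty)^{1/4}$. Slice each $u_l$ along one of its indices,
and obtain $u_l'$ by deleting the slices of $\ell_2$ norm greater than $\rho$. At
most $\rho^{-2}$ slices are deleted, and the corresponding slices of $g$ have total
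$\ell_2$ norm at most $\eta/\rho$. Replacing the three arrays one at a time thus
changes the inner product by at most $3\eta/\rho$.

If $u_l$ lives on $d_l$ blocks, then \eqref{eq:littlewood} gives
$|\ip h{u_l'}|\le\rho\,2^{d_l}\norm h_\infty$ for every form $h$ on those blocks.
Contracting a form against $u_l'$ therefore multiplies its supremum norm by at most
$\rho\,2^{d_l}$. After three contractions, the left side of \eqref{eq:three} is at
most
\[
 3\eta/\rho+2^d\rho^3\norm g_\infty
 =(3+2^d)\bigl(\eta^3\norm g_\infty\bigr)^{1/4}\le2^{-8d}=\delta^4.
\]

\emph{Step 2: expansion of the fourth moment.} In each block,
\[
 \E x_ix_jx_kx_l=1_{i=j,\,k=l}+1_{i=k,\,j=l}+1_{i=l,\,j=k}-2\cdot1_{i=j=k=l}.
\]
Hence $\E g^4$ is a sum over ordered partitions $(I,J,K,D)$ of $[d]$, with empty
parts allowed. For $D=\varnothing$ the term is $Z(g)$, where
\[
 Z(h)=\sum h(i,j,k)\,g(i,j',k')\,g(i',j,k')\,g(i',j',k)
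\]
and $i,j,k$ now denote multi-indices on $I,J,K$. Write $M_I(h)$ for $h$ viewed as a
matrix with rows indexed by the blocks in $I$. Sum the first two factors over $i$
and the last two over $i'$, and apply Cauchy--Schwarz. This gives
\begin{equation}\label{eq:Z}
 |Z(h)|\le\norm{M_I(h)}_{\mathrm{op}}\norm g_2^3\le\norm h_2\norm g_2^3 .
\end{equation}
The same holds with $J$ or $K$ in place of $I$.

For $D\ne\varnothing$, all four factors share their indices on $D$. Apply
\eqref{eq:Z} to each slice $g_{i_D}$. The term is then at most
$2^{|D|}\sum\norm{g_{i_D}}_2^4\le2^{|D|}\eta^2$ in modulus. These terms total at
most $5^d\eta^2\le1$, because $\norm g_\infty\ge1$. The three terms in which $I$,
$J$ or $K$ is all of $[d]$ contribute $3$.

\smallskip
\emph{Step 3: three nonempty parts.} Let $P_I$ be the orthogonal projection onto
the left singular vectors of $M_I(g)$ with singular value greater than $\delta$. It
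has rank at most $\delta^{-2}$ and acts on the indices in $I$. Write
\[
 g=(1-P_I)g+P_I(1-P_J)g+P_IP_J(1-P_K)g+P_IP_JP_Kg.
\]
For the first three summands, respectively, $M_I$, $M_J$ and $M_K$ have operator
norm at most $\delta$. By \eqref{eq:three}, the last summand has $\ell_2$ norm at
most $\delta^{-3}\delta^4$. So $|Z(g)|\le4\delta$ by \eqref{eq:Z}, and these terms
total at most $3^d\cdot4\delta\le3$.

\smallskip
\emph{Step 4: two nonempty parts.} Each nontrivial unordered cut $\{I,I^c\}$ occurs
six times. Its term is the sum of the fourth powers of the singular values of
$M_I(g)$, which is at most $\delta^2+\norm{P_Ig}_2^2$. The array
\[
 P_Ig=\sum_{\sigma_l>\delta}\sigma_l\,u_l\otimes w_l
\]
depends only on the cut, and $\sum_{\sigma_l>\delta}\sigma_l\le\delta^{-1}$.

Let $\{J,J^c\}$ be a different nontrivial cut. It splits one of $I,I^c$, say $I$,
into two nonempty sets. Since $u_l=\sigma_l^{-1}M_I(g)w_l$, estimate
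\eqref{eq:three} shows that $u_l$, as a matrix across this splitting, has operator
norm at most $\delta^3$. Hence $\norm{M_J(u_l\otimes w_l)}_{\mathrm{op}}\le\delta^3$,
and so $|\ip{P_Ig}{P_Jg}|\le\delta$. Summing over cuts,
\[
 X:=\sum\norm{P_Ig}_2^2=\Bigl\langle g,\sum P_Ig\Bigr\rangle
 \le(X+4^d\delta)^{1/2}=(X+1)^{1/2}.
\]
Thus $X\le2$, and the terms of this step total at most $6(2^d\delta^2+2)\le13$.

Altogether $\E g^4\le1+3+3+13=20$.
\end{proof}

\section{Regular and irregular coefficients}\label{sec:decomp}

\begin{proposition}[Decomposition]\label{prop:decomp}
Let $m\ge3$, and let $T$ be a real $m$-linear form with $\norm T_\infty\le1$. Its
coefficient array is a sum $a=a'+a''$ of disjointly supported arrays such that
\[
 \max_j\norm{(a')^{\{j\}}}_1\le6,\qquad\norm{a''}_{q_{m-1/5}}\le Cm^3 .
\]
\end{proposition}
\begin{proof}
Put $r_v=\norm{\partial_vT}_2$ and $r_{vw}=\norm{\partial_w\partial_vT}_2$. Call
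$v$ \emph{large} if $r_v>2^{-240m}$, and call $w$ a \emph{partner} of $v$ if
$r_{vw}>r_v^{7/5}$. A monomial is \emph{regular} if it contains no large variable
and no variable together with one of its partners. Let $a'$ be the part of $a$ on
the regular monomials.

Suppose that $v$ is not large. Obtain $g_v$ from $\partial_vT$ by setting the
partners of $v$ to zero. This is a conditional expectation, so
$\norm{g_v}_{L^1}\le\norm{\partial_vT}_{L^1}$ and $\norm{g_v}_\infty\le1$.
Lemma~\ref{lem:moment} with $\eta=r_v^{7/5}$ gives
\[
 \norm{g_v}_2\le5\norm{\partial_vT}_{L^1}+2^{11m}r_v^{21/20}
 \le5\norm{\partial_vT}_{L^1}+2^{-m}r_v .
\]
The coefficients of the regular monomials containing $v$ are among those of $g_v$.
Summing over a block and using \eqref{eq:littlewood} proves the first assertion.

Now fix two different blocks $j,j'$ and put $S=\{j,j'\}$. Let $b$ be the part of
$a$ on the monomials whose variable $v$ in block $j$ is large, or whose variable
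$w$ in block $j'$ is a partner of $v$. For each $v$ with $r_v>0$, the partners in
block $j'$ satisfy
\[
 \sum_wr_{vw}^{9/7}\le\bigl(r_v^{7/5}\bigr)^{-5/7}\sum_wr_{vw}^2\le r_v .
\]
By \eqref{eq:littlewood}, block $j$ has $\sum_vr_v\le2^m$, so it has at most
$2^{241m}$ large variables. For each of them, the sum over all of block $j'$
satisfies $\sum_wr_{vw}^{9/7}\le\sum_wr_{vw}\le2^m$. Since $q_{9/5}=9/7$, we obtain
$\norm{b^S}_{q_{9/5}}\le2^{243m}$.

By \eqref{eq:marginal}, $\norm{b^{S^c}}_{q_{m-2}}\le C\sqrt m$. Apply
\eqref{eq:two-block} with $s=9/5$ and $t=m-2$. The exponential bound is raised to a
power at most $2/m$, so $\norm b_{q_{m-1/5}}\le C\sqrt m$. Finally, $|a''|$ is at
most the sum of fewer than $m^2$ such arrays $|b|$.
\end{proof}

For real $\Lambda$, define
\begin{equation}\label{eq:Phi}
 \Phi_m(\Lambda)=\sup_{\norm T_\infty\le1}
 \bigl\lVert\min\{|a|,\ee^{-\Lambda m}\}\bigr\rVert_{q_m},
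\end{equation}
where the minimum is taken entrywise and $T$ ranges over real $m$-linear forms.

\begin{corollary}[Very small coefficients]\label{cor:seed}
There is an absolute constant $C_1\ge1$ such that $\Phi_m(\Lambda)\le7$ whenever
$m\ge3$ and $\Lambda\ge C_1m\log m$.
\end{corollary}
\begin{proof}
By \eqref{eq:cover} with $d=1$, we have $\norm{a'}_{q_m}\le6$. For
$p=q_{m-1/5}$,
\begin{equation}\label{eq:gap}
 1-\frac p{q_m}\ge\frac1p-\frac1{q_m}\ge\frac1{10m^2}.
\end{equation}
The capped array $\min\{|a''|,\ee^{-\Lambda m}\}$ therefore has $\ell_{q_m}$ norm at
most
\[
 \ee^{-\Lambda m(1-p/q_m)}\norm{a''}_p^{p/q_m}\le Cm^3\ee^{-\Lambda/(10m)}.
\]
This is at most $1$ if $C_1$ is large enough.
\end{proof}

\section{Degree reduction at a fixed scale}\label{sec:reduction}

\begin{lemma}[One step]\label{lem:step}
Let $r$ be a sufficiently large integer, and put $e=\lceil r/20\rceil$ and
$d=r-e$. For every $\Lambda\ge0$,
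\[
 \Phi_r(\Lambda)\le(r/d)^{2/5}\,\Phi_d(\Lambda')+1,
 \qquad\text{where }\Lambda'=(1-2/r)\Lambda-6\log r .
\]
\end{lemma}
\begin{proof}
Let $T$ be $r$-linear with $\norm T_\infty\le1$, so that $\norm a_2\le1$. Put
\[
 b=\min\{|a|,\ee^{-\Lambda r}\},\qquad \Lambda''=\Lambda'+1+4\log r,\qquad
 \theta_1=\ee^{-(\Lambda'+1)d},\qquad\theta_2=\ee^{-\Lambda''(e+1)}.
\]
For a cyclic interval $S$ of length $d$, view $a$ as a matrix with rows $i_S$ and
columns $i_{S^c}$. A row is \emph{heavy} if its $\ell_2$ norm exceeds $\theta_1$,
and a column is heavy if its $\ell_2$ norm exceeds $\theta_2$. The others are
\emph{light}. There are at most $\theta_1^{-2}$ heavy rows and at most
$\theta_2^{-2}$ heavy columns.

\smallskip
\emph{Light rows.} A light row is an $e$-linear form $g$ with
$\norm g_2\le\ee^{-d}\theta$, where $\theta=\ee^{-\Lambda'd}$. By
\eqref{eq:khinchin},
\[
 \norm{(|g|-\theta)_+}_{L^2}\le\theta^{-1}\norm g_{L^4}^2\le3^{e/2}\ee^{-d}\norm g_2.
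\]
Together with \eqref{eq:haagerup}, this gives
\[
 \norm{\min\{|g|,\theta\}}_{L^{q_d}}
 \ge\bigl(\ee^{-0.37e/d}-3^{e/2}\ee^{-d}\bigr)\norm g_2\ge(d/r)^{2/5}\norm g_2 .
\]
The last inequality holds for large $r$ because $0.37/19<\frac25\log(20/19)$. At
each point, the values of all the rows are the coefficients of a $d$-linear form of
norm at most one. Summing $q_d$th powers under the expectation, we find that the
light row norms have $\ell_{q_d}$ norm at most $(r/d)^{2/5}\Phi_d(\Lambda')$.

Let $b_0$ be the part of $b$ on the entries that lie in a light row for every one
of the $r$ intervals $S$. By \eqref{eq:cover},
\begin{equation}\label{eq:b0}
 \norm{b_0}_{q_r}\le(r/d)^{2/5}\Phi_d(\Lambda').
\end{equation}

\emph{Heavy rows and light columns.} Fix $S$, and let $b_1$ be this part of $b$.
By \eqref{eq:marginal}, $\norm{a^{S^c}}_{q_e}\le C\sqrt r\le r$. Since
$1-q_e/2=1/(e+1)$,
\[
 \norm{b_1}_2\le\theta_2^{1/(e+1)}r=\ee^{-\Lambda''}r,\qquad
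 \norm{b_1^S}_{q_d}\le\theta_1^{-1/d}\norm{b_1}_2\le r^{-3}.
\]
Now \eqref{eq:two-block} gives $\norm{b_1}_{q_r}\le r^{-3d/r}r^{e/r}\le r^{-2}$.

\smallskip
\emph{Heavy rows and heavy columns.} This part $b_2$ has at most
$(\theta_1\theta_2)^{-2}\le\ee^{2\Lambda''(r+1)}$ entries. We have
$\Lambda''\le(1-2/r)\Lambda-1\le(1+1/r)^{-2}(\Lambda-1)$. Therefore
\[
 \norm{b_2}_{q_r}\le\exp\bigl(-\Lambda r+\Lambda''(r+1)^2/r\bigr)\le\ee^{-r}\le r^{-2}.
\]

Summed over the $r$ intervals, the last two parts add at most $2/r\le1$ to
\eqref{eq:b0}.
\end{proof}

\begin{proposition}[Iterated reduction]\label{prop:Phi}
For all sufficiently large $m$ and all $\Lambda\ge m^{1/4}$,
\[
 \Phi_m(\Lambda)\le C\Bigl(1+\frac{m\log m}\Lambda\Bigr)^{2/5}.
\]
\end{proposition}
\begin{proof}
Put $\kappa=\Lambda/(2C_1\log m)$, which is large when $m$ is large. If
$m\le\kappa$, use Corollary~\ref{cor:seed}. Otherwise start from
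$(r_0,\Lambda_0)=(m,\Lambda)$ and apply Lemma~\ref{lem:step} repeatedly, obtaining
pairs $(r_j,\Lambda_j)$. Stop at the first $J$ with $r_J\le\kappa$.

Then $r_J\ge\kappa/2$. Since $r_{j+1}\le\frac{19}{20}r_j$, we also have
$J\le20\log m$ and $\sum_{j<J}1/r_j\le20/\kappa$. Consequently, for all $j\le J$,
\[
 \Lambda\ge\Lambda_j\ge(1-40/\kappa)\Lambda-120\log^2m\ge\Lambda/2 .
\]
In particular $\Lambda_J\ge C_1r_J\log r_J$, and Corollary~\ref{cor:seed} applies at
the last step. Hence
\[
 \Phi_m(\Lambda)\le7(m/r_J)^{2/5}+\sum_{j<J}(m/r_j)^{2/5}\le C(m/\kappa)^{2/5}.
 \qedhere
\]
\end{proof}

\section{Proof of the multilinear upper bound}\label{sec:upper}

Let $m$ be large and $\norm T_\infty\le1$. Write $q=q_m$ and $N=m^{50m^2}$, and
decompose $a=a'+a''$ by Proposition~\ref{prop:decomp}. Lemma~\ref{lem:BF} gives
$\norm{a'}_{q,1}\le Cm$. With $p=q_{m-1/5}$ we have $(a'')^*_k\le Cm^3k^{-1/p}$, so
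\eqref{eq:gap} gives
\[
 \sum_{k>N}(a'')^*_k\,k^{1/q-1}\le Cm^3\cdot10m^2N^{-1/(10m^2)}\le C.
\]
Since $(a'')^*_k\le a^*_k$, it follows that
\begin{equation}\label{eq:head}
 \norm a_{q,1}\le Cm+\sum_{k\le N}a^*_k\,k^{1/q-1}.
\end{equation}

By \eqref{eq:holder} and \eqref{eq:known}, the terms with $k\le\exp(2m^{5/4})$
contribute at most $Cm^{5/8}m^{0.365}\le Cm$.

The remaining terms are covered by the ranges
$\ee^{2\Lambda m}\le k\le\ee^{4\Lambda m}$, where
$\Lambda=2^\nu m^{1/4}\le25m\log m$ and $\nu\ge0$. In such a range
$a^*_k\le k^{-1/2}\le\ee^{-\Lambda m}$, because $\norm a_2\le1$. By
\eqref{eq:holder} and Proposition~\ref{prop:Phi}, the range contributes at most
\[
 (1+2\Lambda m)^{1/2}\,\Phi_m(\Lambda)\le C\sqrt m\,(m\log m)^{2/5}\Lambda^{1/10}.
\]
These bounds increase geometrically in $\nu$, and their sum is at most
$Cm\sqrt{\log m}$. With \eqref{eq:head}, this proves the upper bound in
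Theorem~\ref{thm:mult}. \qed

\section{Proof of the polynomial upper bound}\label{sec:pol}

In this section $m\ge2$, $q=q_m$, and $P$ is a complex $m$-homogeneous polynomial
with coefficients $a=a(P)$. For a set $B$ of variables, $P_B$ is obtained by setting
the other variables to zero.

\begin{lemma}[Disjoint sets of variables]\label{lem:disjoint}
If the sets $B_\nu$ are disjoint, then
$\sum_\nu\norm{P_{B_\nu}}_\infty\le\norm P_\infty$.
\end{lemma}
\begin{proof}
Set the variables outside $\bigcup B_\nu$ to zero. Multiply the variables in $B_\nu$
by a uniform random $m$th root of unity, independently for each $\nu$, and take the
expectation. A monomial survives exactly when its degree in each $B_\nu$ is $0$ or
$m$. So $\norm{\sum_\nu P_{B_\nu}}_\infty\le\norm P_\infty$. The summands involve
disjoint variables, and homogeneity lets us align the arguments of their extreme
values.
\end{proof}

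Suppose that $\norm P_\infty=1$. Cauchy's estimate for $t\mapsto P(z+tw)$ on
$|t|=1/m$ shows that $|\sum_iw_i\partial_iP(z)|\le\ee m$ for $z,w$ in the polydisc.
We also use the inequality $\norm g_{L^2}\le2^{d/2}\norm g_{L^1}$ for $d$-homogeneous
polynomials on the torus \cite{B}. These facts have two consequences.

First, let $e_i$ be the $i$th unit multi-index, and put
$\rho_\beta=(\sum_i|a_{\beta+e_i}|^2)^{1/2}$ for $|\beta|=m-1$. The coefficient of
$z^\beta$ in $\sum_iw_i\partial_iP(z)$ is linear in $w$ and has $L^2$ norm at least
$\rho_\beta$. Apply the classical inequality in $z$ and integrate in $w$. By
\eqref{eq:known},
\begin{equation}\label{eq:rho}
 \norm\rho_{q_{m-1}}\le\sqrt2\,\ee\,m\,D_{m-1}\le Cm^6 .
\end{equation}

Second, the numbers $r_i=\norm{\partial_iP}_{L^2}$ satisfy
$\sum_ir_i\le2^{m/2}\ee m\le4^m$. Order the variables so that $r_i$ decreases, and
call $\lfloor\log_2i\rfloor$ the \emph{level} of $z_i$. Let $V_j$ be the set of
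monomials containing a variable of level $j$, and put $\varepsilon_j=2^jr_{2^j}$.
Then
\begin{equation}\label{eq:levels}
 \norm{a1_{V_j}}_2\le2^{-j/2}\varepsilon_j,\qquad\sum_j\varepsilon_j\le2\cdot4^m .
\end{equation}

We cut the Lorentz sum into the windows
\[
 \omega_j(P)=\sum_{2^{jm}\le k<2^{(j+1)m}}a^*_k\,k^{1/q-1}\qquad(j\ge0).
\]

\begin{lemma}[Polynomially many windows]\label{lem:windows}
If $\mathcal J$ is a set of at most $18m^2$ nonnegative integers, then
\[
 \sum_{j\in\mathcal J}\omega_j(P)\le Cm\sqrt{\log m}\;D_m\norm P_\infty .
\]
\end{lemma}
\begin{proof}
Let $\norm P_\infty=1$, $x=\lceil20\log_2m\rceil$ and $u=2xm$. Fix a ranking of the
monomials by decreasing $|a_\alpha|$. The monomials in window $j$ are of three
kinds.

Some contain a variable of level at least $j+u$. By \eqref{eq:cs} and
\eqref{eq:levels}, they contribute at most $C\sqrt m\,2^{-u/2}4^m\le Cm^{-2}$.

Others contain a variable of level less than $j-u$. Write these as
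$\alpha=\beta+e_i$ with $i<2^{j-u}$. Let $\mathcal B$ index the
$N=2^{(j+x)(m-1)}$ largest entries of $\rho$, or all entries if there are fewer. By
\eqref{eq:rho}, the rest of $\rho$ has $\ell_2$ norm at most
\[
 N^{-1/(2(m-1))}\norm\rho_{q_{m-1}}\le Cm^62^{-(j+x)/2}.
\]
So by \eqref{eq:cs} the monomials with $\beta\notin\mathcal B$ contribute at most
$Cm^{13/2}2^{-x/2}\le Cm^{-2}$. There are at most $2^{j-u}N\le2^{(j-x)m}$ monomials
with $\beta\in\mathcal B$. Each contributes
$a^*_kk^{1/q-1}\le D_m/k\le D_m2^{-jm}$, so together they contribute at most
$D_m2^{-xm}\le Cm^{-2}$.

These two kinds contribute at most $C$ over all of $\mathcal J$. The remaining
monomials of window $j$ have all their levels in $[j-u,j+u)$. For $\mu\ge0$, let
$B_\mu$ consist of the variables with level in $[(\mu-1)u,(\mu+2)u)$. If
$\mu u\le j<(\mu+1)u$, the remaining monomials of window $j$ belong to $P_{B_\mu}$.
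By \eqref{eq:holder}, all such $j$ together contribute at most
$(1+um)^{1/2}D_m\norm{P_{B_\mu}}_\infty$. The sets $B_\mu$ form three families of
disjoint sets, so $\sum_\mu\norm{P_{B_\mu}}_\infty\le3$ by Lemma~\ref{lem:disjoint}.
Since $um\le Cm^2\log m$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:pol}]
Let $\norm P_\infty=1$ and $w=6m^2$. Consider the monomials whose highest level is
$j$ and which also contain a variable of level at most $j-w$. There are at most
$2^{(j+1)m-w}$ of them. By \eqref{eq:cs} and \eqref{eq:levels}, their coefficients
have Lorentz norm at most $\sqrt{2m}\,2^{-3m}\varepsilon_j$. The sum over $j$ is
bounded.

Every other monomial belongs to some $P_\nu=P_{B_\nu}$, $\nu\ge0$, where $B_\nu$ now
consists of the variables with level in $[\nu w,(\nu+2)w)$. Thus
\[
 \norm a_{q,1}\le C+\sum_\nu\norm{a(P_\nu)}_{q,1}.
\]
For $\nu\ge1$, estimates \eqref{eq:cs} and \eqref{eq:levels} give
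\[
 \sum_{j<(\nu-1)w}\omega_j(P_\nu)\le\sqrt m\,2^{(\nu-1)w/2}\norm{a(P_\nu)}_2
 \le\sqrt m\,2^{-w/2}\sum_{\nu w\le l<(\nu+2)w}\varepsilon_l .
\]
The sum of these quantities over $\nu$ is again bounded.

Since $P_\nu$ has fewer than $2^{(\nu+2)wm}$ monomials, its windows with
$j\ge(\nu+2)w$ vanish. At most $3w=18m^2$ windows remain for each $\nu$, and
Lemma~\ref{lem:windows} applies to them. Lemma~\ref{lem:disjoint}, used for even and
odd $\nu$ separately, gives $\sum_\nu\norm{P_\nu}_\infty\le2$. Hence
$\norm a_{q,1}\le Cm\sqrt{\log m}\,D_m$. The last assertion of the theorem follows
from \eqref{eq:known}.
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

\begin{lemma}[A flat form of each dyadic size]\label{lem:chain}
Let $j=sk+t$ with integers $s\ge0$ and $1\le t\le k$. There is a real $k$-linear
form $U_j$, bounded by $1$ on the complex polydisc, that has exactly $2^j$ nonzero
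coefficients, each of modulus $2^{-(s+1+j)/2}$.
\end{lemma}
\begin{proof}
Let $H=2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. For
$1\le l<k$ put $O_l=H^{\otimes s}\otimes H$ if $l<t$, and
$O_l=H^{\otimes s}\otimes I_2$ otherwise. Let $u\in\mathbb R^{2^{s+1}}$ be the unit
vector with equal positive entries, and set
\[
 U_j=u^{\mathsf T}\operatorname{diag}(x^1)\,O_1\operatorname{diag}(x^2)\cdots
 O_{k-1}\operatorname{diag}(x^k)\,u .
\]
All the matrices are contractions on the polydisc, so $|U_j|\le1$. A coefficient is
nonzero exactly when the indices in blocks $t,\dots,k$ have the same last binary
digit. This leaves $2^{sk+t}$ coefficients, each of modulus
$2^{-(s+1)}2^{-s(k-1)/2}2^{-(t-1)/2}=2^{-(s+1+j)/2}$.
\end{proof}

\begin{lemma}[Addressing many sizes]\label{lem:address}
Let $\ell\le m/2$, and let $\varphi_1,\dots,\varphi_W$ be $\ell$-homogeneous
polynomials, each with at least $W$ coefficients of modulus at least $\beta/W$.
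Take the forms $U_1,\dots,U_W$ with $k=m-\ell$, on disjoint sets of new variables.
Then $F=\sum_j\varphi_jU_j$ satisfies
\[
 \norm{a(F)}_{q_m,1}\ge\tfrac15\,\beta\sqrt W\;2^{-W\ell/m^2}.
\]
\end{lemma}
\begin{proof}
Different summands have no monomial in common. The $j$th summand has at least
$W2^j$ coefficients of modulus at least $\tau_j=\beta W^{-1}2^{-(s+1+j)/2}$, where
$s=s(j)\le W/k\le2W/m$. Since $\tau_{j+1}\le\tau_j/\sqrt2$, the intervals
$(\tau_j/\sqrt2,\tau_j)$ are disjoint. Writing $q=q_m$ and using
$\sum_{i\le n}i^{1/q-1}\ge n^{1/q}$, we get
\[
 \norm{a(F)}_{q,1}\ge\int_0^\infty\#\{\alpha:|a_\alpha|>\tau\}^{1/q}\,d\tau
 \ge(1-2^{-1/2})\sum_{j=1}^W\tau_j(W2^j)^{1/q}.
\]
Because $j\ge s(m-\ell)$,
\[
 \tau_j(W2^j)^{1/q}\ge\beta W^{-1/2}2^{-(s+1)/2+j/(2m)}
 \ge\beta(2W)^{-1/2}2^{-s\ell/(2m)}\ge\beta(2W)^{-1/2}2^{-W\ell/m^2}.
\]
Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:mult}]
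Let $m$ be large, $\ell=\lfloor\log_2(m^2/\log m)\rfloor$ and $W=2^\ell$. Use the
$\ell$-linear forms
\[
 \varphi_\epsilon(y)=\prod_{l=1}^\ell\frac{y^l_1+\epsilon_ly^l_2}2,
 \qquad\epsilon\in\{-1,1\}^\ell .
\]
Each has $W$ coefficients of modulus $1/W$, and
$\sum_\epsilon|\varphi_\epsilon|\le1$ for real variables in $[-1,1]$. Merge the $l$th
blocks of all the $U_j$ into a single block, for each $l$. Then $F$ is a real
$m$-linear form with $\norm F_\infty\le1$. Since $W\ell\le3m^2$,
Lemma~\ref{lem:address} gives $\Lmult_m\ge c\sqrt W\ge cm/\sqrt{\log m}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:pol}]
Since $\Lpol_m\ge1$, we may assume that $m$ is large. Here the address is made of
Fej\'er kernels. Let $K=\lceil\ee^{\sqrt{\log m}}\rceil$. For each $K$th root of
unity $\zeta$ put
\[
 \psi_\zeta(y_1,y_2)=\Bigl(\frac1K\sum_{n=0}^{K-1}\zeta^ny_1^ny_2^{K-1-n}\Bigr)^2 .
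\]
Parseval's identity on the cyclic group gives $\sum_\zeta|\psi_\zeta|=1$ on the
torus. The coefficients of $\psi_\zeta$ have moduli $(K-|n|)/K^2$ for $|n|<K$, so at
least $K$ of them have modulus at least $1/(2K)$.

Let $h$ be the largest integer with $hK^{h+1}\le m^2$. Then $h\le2\sqrt{\log m}$ and
$K^h\ge m^2/((h+1)K^2)$. Let the $\varphi_j$ be the $W=K^h$ products
$\psi_{\zeta_1}\cdots\psi_{\zeta_h}$ in $h$ separate pairs of variables. They have
degree $\ell=2h(K-1)\le m/2$, and $\sum_j|\varphi_j|=1$ on the torus. So
$\norm F_\infty\le1$. Lemma~\ref{lem:address} applies with $\beta=2^{-h}$ and
$W\ell\le2m^2$, and yields
\[
 \Lpol_m\ge c\,2^{-h}K^{h/2}\ge m\,\ee^{-C\sqrt{\log m}}.\qedhere
\]
\end{proof}

\section{Comments on the exponent}

\begin{remark}[Origin of the exponent $1$]
The example in Section~\ref{sec:lower} divides its $\ell_2$ mass among $W$ dyadic
sizes, which gains $\sqrt W$ in the Lorentz norm. The address uses up part of the
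degree, and this becomes too expensive when $W$ is near $m^2$.
Proposition~\ref{prop:decomp} shows that the same obstruction applies to every
form. Coefficients that fail to be regular lose $1/5$ of a degree, and beyond
$Cm^2\log m$ dyadic ranks that loss makes them negligible.
\end{remark}

\begin{remark}[Role of Haagerup's constant]
Any exponent below $1/2$ in Proposition~\ref{prop:Phi} would give the same final
bound. The elementary estimate \eqref{eq:khinchin} is too weak for this, which is
why the sharp Khinchin constant is used.
\end{remark}

\begin{remark}[What is left open]
The two sides of Theorem~\ref{thm:mult} differ by a factor $\log m$. For complex
polynomials, Theorem~\ref{thm:pol} turns any bound $D_m\le m^{o(1)}$ into
$\Lpol_m=m^{1+o(1)}$. We do not prove such a bound here.
\end{remark}

\end{document}
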